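\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,left=3.3cm,right=3.3cm,top=3.3cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\title[Log-convex tails in the anisotropic Bak--Sneppen model]
{Log-convexity and critical avalanche tails in the anisotropic Bak--Sneppen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of H\'enard's theorem on the avalanche
phase transition in the one-dimensional anisotropic Bak--Sneppen model. The
original proof of the critical estimates
\[
 \P(X_{t_c}\geq k)\geq ck^{-1/2},\qquad \E[X_{t_c}^{1/3}]=\infty
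\]
represents the endpoint \(X_t\) of an avalanche as a mixture of geometric
laws. We show that log-convexity of the tails is enough, and that it follows
from one linear differential inequality. The subcritical and postcritical
statements are read off the tail equations, with no graphical construction
and no auxiliary process.
\end{abstract}

\maketitle

\section{Introduction and main result}

In the Bak--Sneppen model \cite{BS}, every site has a fitness, and the least
fit site is repeatedly resampled along with some of its neighbours. This note
concerns the anisotropic version on \(\mathbb Z\). An \emph{update} at \(j\)
gives fresh independent fitnesses to \(j\) and \(j+1\), and we take these to
have law \(\operatorname{Exp}(1)\).

Fix a level \(t\geq0\) and a configuration lying entirely above \(t\). Update
at \(0\), and keep updating at the site of least fitness until all fitnesses
exceed \(t\) again. This is a \emph{\(t\)-avalanche}. The supremum of the sites
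it refreshes is denoted by \(X_t\in\{1,2,\ldots\}\cup\{\infty\}\), and
\[
 q_k(t):=\P(X_t\geq k),\qquad
 m(t):=\E[X_t]=\sum_{k\geq1}q_k(t),\qquad
 t_c:=\sup\{t\geq0:m(t)<\infty\}.
\]
We reprove the main theorem of \cite{H} in full.

\begin{theorem}[H\'enard]
\label{thm:main}
The critical level satisfies \(1\leq t_c\leq2\log2\), and
\(m(t)\sim2/(t_c-t)\) as \(t\uparrow t_c\). There are constants
\(c,c_*,s_0>0\) for which the three regimes are as follows.
\begin{enumerate}
\item[\rm (i)] If \(t<t_c\), then \(\E[e^{\lambda_tX_t}]<\infty\) for some
\(\lambda_t>0\).
\item[\rm (ii)] The variable \(X_{t_c}\) is almost surely finite, while
\[
 \E[X_{t_c}^{1/3}]=\infty,\qquad
 \P(X_{t_c}\geq k)\geq ck^{-1/2}\quad(k\geq1).
\]
\item[\rm (iii)] If \(t>t_c\), then \(\P(X_t=\infty)>0\), and
\[
 \P(X_{t_c+s}=\infty)\geq c_*s\qquad(0<s\leq s_0).
\]
\end{enumerate}
In particular \(t_c=\inf\{t\geq0:\P(X_t=\infty)>0\}\).
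\end{theorem}

\smallskip\noindent
\emph{The tail equations and earlier work.}
The functions \(q_k\) solve a triangular system of differential equations.
It was found by Maslov, De Los Rios, Marsili and Zhang \cite{MDMZ}, following
\cite{M}, and put in tail form in \cite{H}. The regeneration property behind
it was made rigorous by Meester and Znamenski \cite{MZ}. Sharpness is also
known for the nearest-neighbour model on \(\mathbb Z^d\) \cite{HZd}, by a
softer method that is not aimed at the critical tail.

The difficult step in \cite{H} is to bound \(A(t):=\sum_kkq_k(t)\) by
\(m(t)^{5/2}\). It is proved there that \((q_k(t))_k\) is a Hausdorff moment
sequence, by checking Nagumo's invariance criterion at every supporting
hyperplane of every finite-dimensional moment body. An extremal inequality for
mixtures of geometric laws then gives the bound. The more elementary argument
also given in \cite{H} reaches only \(m^{8/3}\), which does not yield (ii) or
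the linear bound in (iii).

\smallskip\noindent
\emph{Log-convexity in place of geometric mixtures.}
We use only the inequalities
\[
 q_k^2\leq q_{k-1}q_{k+1}.
\]
They are much weaker than the mixture representation, and they have a direct
proof: the defect \(d=q_{k+1}-q_k^2/q_{k-1}\) starts from zero and satisfies a
linear inequality \(d'\geq-(q_2+\cdots+q_{k+1})d\). One application of
Cauchy--Schwarz then replaces the extremal inequality and leads to
\(A\leq2m^{5/2}\). Both lower bounds in (ii) follow at once from the resulting
estimate \(\E[X_{t_c}\wedge n]\geq n^{2/3}/6\).

\smallskip\noindent
\emph{Below and above the critical level.}
We obtain (i) by continuing a generating function in steps of fixed length.
We obtain (iii) by iterating \(q_{2n}'\geq nq_{2n}(q_n-q_{2n})\), which is
visible in the tail equation. This replaces the frozen jump process of
\cite{H} and its comparison with the avalanche.

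\smallskip\noindent
\emph{What is borrowed.}
The overall plan is that of \cite{H}. So are the equations for \(m\) and
\(A\), the idea of comparing their logarithmic derivatives, the use of dyadic
scales above \(t_c\), and the proof of critical finiteness. Log-convex tails
are the decreasing failure rate property of reliability theory, where
inequalities like Corollary~\ref{cor:min} are classical \cite{BP}; see
\cite{S} for a related closure property. Multiplying a power series by
\(1-rz\), as we do in Lemma~\ref{lem:logconvex}, is a device familiar from the
proof of Kaluza's theorem \cite{K}. No result from these sources is assumed.

Section~\ref{sec:tails} derives the tail equations, and
Sections~\ref{sec:sub}, \ref{sec:crit} and~\ref{sec:post} treat the three
regimes in turn. Appendix~\ref{app}, which the proof does not use, improves
\(k^{-1/2}\) to \(k^{-1/3}\) in (ii) and \(s\) to \(\sqrt s\) in (iii).

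\subsection*{Disclosure on the use of AI}
This note was written by an AI system.

\section{The avalanche hierarchy and the tail equations}
\label{sec:tails}

Initial fitnesses above the level have no influence, so we set them all to
\(+\infty\). Update at \(0\) and then always at the minimum. Each
\(t\)-avalanche is an initial segment of this single process. Hence \(X_t\) is
non-decreasing in \(t\), with \(X_0=1\), and the refreshed sites always form
an interval starting at \(0\).

Almost surely, an avalanche with \(X_t<\infty\) terminates. Indeed, while at
most \(k\) sites have been refreshed, \(k\) consecutive updates with all
fresh values above \(t\) will end it, and this has conditional probability
\(e^{-2kt}>0\). Also \(q_k(t)>0\) for \(t>0\), since each of the first
\(k-1\) updates may put its right site below \(t\) and its left site above.

Write \(q_0=q_1=1\), \(q_\infty:=\lim_kq_k=\P(X_t=\infty)\), and
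\[
 m_k:=\sum_{u=1}^kq_u=\E[X_t\wedge k],\qquad
 g_k:=\sum_{u=1}^{k-1}q_uq_{k-u}.
\]

\begin{proposition}[Tail equations]
For \(k\geq1\), the function \(q_k\) is \(C^1\) and
\begin{equation}
\label{eq:tail}
 q_k'=\sum_{u=1}^{k}q_u(q_{k-u}-q_k)=g_k-(m_k-1)q_k .
\end{equation}
\end{proposition}

\begin{proof}
Fix \(t\). Generate each fresh fitness from two independent
\(\operatorname{Exp}(1)\) variables \(E,E^*\), as \(E\) if \(E\leq t\) and as
\(t+E^*\) otherwise. The course of the \(t\)-avalanche depends on the
variables \(E\) alone. So, given that it ends with \(X_t=x<k\), the fitnesses
of \(0,\ldots,x\) are independent with law \(t+\operatorname{Exp}(1)\).

Now raise the level to \(t+h\). If none of these fitnesses is at most
\(t+h\), then \(X_{t+h}=x\). Two or more of them are at most \(t+h\) with
probability \(O(h^2)\). For each \(j\leq x\), site \(j\) is the only such site
with probability \(h+O(h^2)\). In that case the process continues as a fresh
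\((t+h)\)-avalanche started at \(j\), which reaches \(k\) with probability
\(q_{k-j}(t+h)\). Therefore
\[
 q_k(t+h)-q_k(t)
 =h\sum_{j=0}^{k-1}\P(j\leq X_t<k)\,q_{k-j}(t+h)+O(h^2),
\]
with a constant depending only on \(k\). Thus every \(q_k\) is Lipschitz and
has the continuous right derivative \(\sum_{j<k}(q_j-q_k)q_{k-j}\). This is
\eqref{eq:tail}.
\end{proof}

Every term of the sum in \eqref{eq:tail} is non-negative, and
\(0\leq q_k'\leq g_k\).

\section{Subcritical exponential moments and susceptibility}
\label{sec:sub}

For \(z\geq1\), let \(G(t,z):=\sum_{k\geq1}z^kq_k(t)\). Note that
\(G(t,1)=m(t)\) and \(G(0,z)=z\).

\begin{lemma}[Continuation]
\label{lem:cont}
If \(h>0\) and \(hG(t,z)<1\), then \(G(t+h,z)<\infty\).
\end{lemma}

\begin{proof}
Since \(q_k'\leq g_k\), the partial sums \(G_n\) of \(G\) satisfy
\(\partial_tG_n\leq G_n^2\). Hence \(1/G_n(t+h,z)\geq1/G(t,z)-h>0\) for all
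\(n\).
\end{proof}

\begin{proposition}[Exponential moments]
\label{prop:exp}
If \(t<t_c\), then \(\E[z^{X_t}]\leq G(t,z)<\infty\) for some \(z>1\).
\end{proposition}

\begin{proof}
The first inequality holds because \(X_t\) is finite and
\(\P(X_t=k)\leq q_k(t)\). Cut \([0,t]\) into steps of length \(h<1/m(t)\).
Suppose that \(s\leq t\) and \(G(s,z)<\infty\) for some \(z>1\), as is the
case for \(s=0\). By dominated convergence, \(G(s,z)\to m(s)<1/h\) as
\(z\downarrow1\). Lemma~\ref{lem:cont} therefore gives \(G(s+h,z)<\infty\)
for some \(z>1\). Finitely many steps lead to \(t\).
\end{proof}

For \(t\leq t_0<t_c\) we have \(0\leq q_k'(t)\leq g_k(t_0)\), which decays
exponentially in \(k\) by Proposition~\ref{prop:exp}. So we may sum
\eqref{eq:tail} against any polynomial weight \(w_k\). By symmetry,
\[
 2\sum_kw_km_kq_k=\sum_{u,v}w_{u\vee v}q_uq_v+\sum_kw_kq_k^2,
\]
all indices starting from \(1\). Thus, on \([0,t_c)\),
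\begin{equation}
\label{eq:weights}
 \Bigl(\sum_kw_kq_k\Bigr)'
 =\sum_{u,v}\bigl(w_{u+v}-\tfrac12w_{u\vee v}\bigr)q_uq_v
 +\sum_kw_kq_k\bigl(1-\tfrac12q_k\bigr).
\end{equation}

\begin{proposition}[Susceptibility]
\label{prop:mean}
We have \(1\leq t_c\leq2\log2\), and \(m(t)\sim2/(t_c-t)\) as
\(t\uparrow t_c\).
\end{proposition}

\begin{proof}
Lemma~\ref{lem:cont} with \(z=1\) shows that \(t_c\geq t+1/m(t)\) whenever
\(m(t)<\infty\). At \(t=0\) this reads \(t_c\geq1\). Taking \(w_k=1\) in
\eqref{eq:weights} gives
\begin{equation}
\label{eq:mean}
 \tfrac12m(m+1)\leq m'\leq\tfrac12m^2+m .
\end{equation}
The negative function \(\log\frac m{m+1}\) therefore has slope at least
\(1/2\) on \([0,t_c)\). It starts at \(-\log2\), so \(t_c\leq2\log2\). As
\(t\uparrow t_c\), we now have \(1/m(t)\leq t_c-t\to0\), and then
\((1/m)'\to-1/2\) by \eqref{eq:mean}. Integrating from \(t\) to \(t_c\) gives
the asymptotic.
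\end{proof}

\section{Critical tails}
\label{sec:crit}

\subsection{Log-convexity}

The next lemma is the heart of the proof.

\begin{lemma}[Log-convexity of the tails]
\label{lem:logconvex}
For all \(t\geq0\) and \(k\geq2\), we have \(q_k^2\leq q_{k-1}q_{k+1}\).
\end{lemma}

\begin{proof}
The case \(t=0\) is trivial. Let \(t>0\), fix \(k\geq2\), and assume the claim
for all smaller indices. Put
\[
 r:=q_k/q_{k-1}\in(0,1],\qquad d_1:=1,\qquad d_u:=q_u-rq_{u-1}\quad(u\geq2).
\]
By induction, the ratios \(q_u/q_{u-1}\) are non-decreasing for
\(2\leq u\leq k\). So \(d_2,\ldots,d_{k-1}\leq0\) and \(d_k=0\). We must show
that \(d_{k+1}=q_{k+1}-q_k^2/q_{k-1}\) is non-negative. Its derivative is
\[
 d_{k+1}'=q_{k+1}'-2rq_k'+r^2q_{k-1}' .
\]
Substitute \(q_j'=g_j-(m_j-1)q_j\). With \(Q(z):=\sum_{u\geq1}q_uz^u\), the
terms \(g_j\) contribute the coefficient of \(z^{k+1}\) in the formal series
\(\bigl((1-rz)Q(z)\bigr)^2\), namely
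\[
 g_{k+1}-2rg_k+r^2g_{k-1}=\sum_{u=1}^kd_ud_{k+1-u}\geq0 .
\]
Here the two extreme products vanish, and every other product has two
non-positive factors. Since \(r^2q_{k-1}=rq_k\) and
\(q_{k+1}=d_{k+1}+rq_k\), the remaining terms contribute
\[
 -(m_{k+1}-1)d_{k+1}+rq_k(2m_k-m_{k-1}-m_{k+1}),
\]
and the last bracket equals \(q_k-q_{k+1}\geq0\). Hence
\[
 d_{k+1}'\geq-(m_{k+1}-1)\,d_{k+1}.
\]
So \(d_{k+1}(t)\exp\int_0^t(m_{k+1}-1)\) is non-decreasing. It tends to \(0\)
as \(t\downarrow0\), because \(|d_{k+1}|\leq q_k\) and \(q_k(0)=0\). Thus
\(d_{k+1}\geq0\).
\end{proof}

Recall that \(A=\sum_kkq_k\).

\begin{corollary}
\label{cor:min}
For \(t<t_c\), we have \(\sum_{u,v}(u\wedge v)q_uq_v\leq\frac12m(A+m)\).
\end{corollary}

\begin{proof}
Let \(T_j:=\sum_{k\geq1}q_{k+j}\). Log-convexity gives
\(q_{k+j}\leq\sqrt{q_kq_{k+2j}}\), so \(T_j^2\leq mT_{2j}\) by
Cauchy--Schwarz. Therefore
\[
 \sum_{u,v}(u\wedge v)q_uq_v=\sum_{j\geq0}T_j^2
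 \leq m\sum_{j\geq0}T_{2j}
 =m\sum_{k}\lceil k/2\rceil q_k\leq\tfrac12m(A+m).\qedhere
\]
\end{proof}

\subsection{Compensation and the critical lower bounds}

\begin{proposition}[Compensation estimate]
\label{prop:A}
For \(t<t_c\), we have \(A(t)\leq2m(t)^{5/2}\).
\end{proposition}

\begin{proof}
For \(w_k=k\), the kernel in \eqref{eq:weights} is
\(\frac12(u+v)+\frac12(u\wedge v)\). Corollary~\ref{cor:min} gives
\[
 A'\leq mA+\tfrac14m(A+m)+A .
\]
Since \(m^2\leq\E[X_t^2]=2A-m\leq2A\), it follows from \eqref{eq:mean} that
\[
 \frac{A'}A\leq\frac54(m+1)+\frac14\leq\frac52\,\frac{m'}m+\frac14 .
\]
Integrate from \(A(0)=m(0)=1\), and use \(e^{t_c/4}\leq2\).
\end{proof}

\begin{proposition}[Critical lower bounds]
\label{prop:lower}
For every \(n\geq1\),
\begin{equation}
\label{eq:truncated}
 m_n(t_c)=\E[X_{t_c}\wedge n]\geq\tfrac16n^{2/3}.
\end{equation}
It follows that \(\E[X_{t_c}^{1/3}]=\infty\), and that
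\(q_k(t_c)\geq\frac1{43}k^{-1/2}\) for all \(k\geq1\).
\end{proposition}

\begin{proof}
For \(n\leq3\), use \(m_n\geq1\). For \(n\geq4\), choose \(t<t_c\) with
\(4m(t)^{3/2}=n\), which is possible because \(m\) increases continuously from
\(1\) to \(\infty\). At this level, \(m-m_n\leq A/n\leq m/2\) by
Proposition~\ref{prop:A}. Hence
\(m_n(t_c)\geq m_n(t)\geq\frac12(n/4)^{2/3}\), which implies
\eqref{eq:truncated}.

We have \(n^{-2/3}(X_{t_c}\wedge n)\leq X_{t_c}^{1/3}\). If the right side
were integrable, the mean of the left side would tend to \(0\) by dominated
convergence, contradicting \eqref{eq:truncated}.

Finally, take \(n=\lceil(12k)^{3/2}\rceil\leq43k^{3/2}\). Then
\(2k\leq m_n(t_c)\leq k+nq_k(t_c)\), so \(q_k(t_c)\geq k/n\).
\end{proof}

\subsection{Critical finiteness}

For completeness we include the argument of \cite{H}.

\begin{proposition}
\label{prop:finite}
We have \(q_\infty(t_c)=0\).
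\end{proposition}

\begin{proof}
Let \(b_n:=\frac1n\sum_{j=0}^{n-1}q_j(t_c)\). Both \(b_n\) and \(q_n(t_c)\)
tend to \(q_\infty(t_c)\). Bounding the factor \(q_u\) by \(1\) in
\eqref{eq:tail} gives \(q_n'\leq n(b_n-q_n)\) on \([0,t_c]\). So
\(e^{nt}(b_n-q_n(t))\) is non-decreasing there. For fixed \(C>0\), large
\(n\) and \(t_n:=t_c-C/n\), this yields
\[
 b_n\leq q_n(t_n)+e^C\bigl(b_n-q_n(t_c)\bigr)\leq\frac{m(t_n)}n+o(1).
\]
By Proposition~\ref{prop:mean}, the right side tends to \(2/C\). Now let
\(C\to\infty\).
\end{proof}

\section{Postcritical explosion}
\label{sec:post}

\begin{proposition}
\label{prop:post}
Suppose that \(q_k(t_c)\geq ck^{-\alpha}\) for all \(k\geq1\), with \(c>0\)
and \(0<\alpha<1\). Then there are \(c_*,s_0>0\) such that
\(q_\infty(t_c+s)\geq c_*s^{\alpha/(1-\alpha)}\) for \(0<s\leq s_0\).
\end{proposition}

\begin{proof}
Take \(k=2n\) in \eqref{eq:tail} and keep only the terms \(u>n\). With
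\(b:=c/2\), we get
\[
 q_{2n}'\geq nq_{2n}(q_n-q_{2n})\geq bn^{1-\alpha}(q_n-q_{2n})
 \qquad\text{on }[t_c,\infty).
\]
As \(q_n\) is non-decreasing, integration gives
\[
 q_{2n}(t+h)\geq\bigl(1-e^{-bn^{1-\alpha}h}\bigr)q_n(t),
 \qquad t\geq t_c,\ h\geq0 .
\]
Fix \(N\geq1\). Starting from \(t_c\), apply this successively with
\(n=2^jN\) and \(h=(j+1)/(bn^{1-\alpha})\), for \(j=0,1,2,\ldots\). The
increments \(h\) add up to \(s_0N^{\alpha-1}\), where \(s_0<\infty\) does not
depend on \(N\). The factors multiply to
\(\kappa:=\prod_{j\geq1}(1-e^{-j})>0\). Hence
\[
 q_\infty(t_c+s_0N^{\alpha-1})\geq\kappa\,q_N(t_c)\geq\kappa cN^{-\alpha}.
\]
For \(0<s\leq s_0\), take
\(N=\lceil(s_0/s)^{1/(1-\alpha)}\rceil\leq2(s_0/s)^{1/(1-\alpha)}\), so that
\(s_0N^{\alpha-1}\leq s\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements on \(t_c\) and \(m\) are Proposition~\ref{prop:mean}. Part (i)
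is Proposition~\ref{prop:exp}, and part (ii) consists of
Propositions~\ref{prop:lower} and~\ref{prop:finite}.
Proposition~\ref{prop:post} with \(\alpha=1/2\) gives the linear bound in
(iii). By monotonicity, \(q_\infty(t)\) is then positive for all \(t>t_c\),
and it vanishes for \(t\leq t_c\) by (ii).
\end{proof}

\appendix
\section{An improved pointwise exponent}
\label{app}

One more choice of weight in \eqref{eq:weights} gives a pointwise bound that
contains both lower bounds of Theorem~\ref{thm:main}(ii).

\begin{proposition}
There are \(c,c_*,s_0>0\) such that \(q_k(t_c)\geq ck^{-1/3}\) for all
\(k\geq1\), and \(q_\infty(t_c+s)\geq c_*\sqrt s\) for \(0<s\leq s_0\).
\end{proposition}

\begin{proof}
On \([0,t_c)\), let \(B:=\sum_kk^2q_k\) and \(R:=mB/A^2\). For \(w_k=k^2\),
the kernel in \eqref{eq:weights} is
\[
 \tfrac12(u^2+v^2)+2uv+\tfrac12(u\wedge v)^2\leq\tfrac12(u^2+v^2)+\tfrac52uv,
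\]
so \(B'\leq(m+1)B+\frac52A^2\). The weight \(w_k=k\) gives
\(A'\geq(m+\frac12)A\). With \eqref{eq:mean}, these yield
\[
 \frac{R'}R\leq1-\frac m2\Bigl(1-\frac5R\Bigr).
\]
Thus \(R'\leq R\) whenever \(R\geq5\). As \(R(0)=1\), we get
\(R\leq5e^{t_c}\leq20\).

The continuous ratio \(A/m\) starts at \(1\) and is at least \(m/2\). Given
\(k\), we can therefore choose \(t<t_c\) with \(A=2km\), and then
\(m\geq k^{2/3}\) by Proposition~\ref{prop:A}. Since \(\E[X_t^2]\geq A\) and
\(\E[X_t^3]\leq3B\), H\"older's inequality gives
\[
 \frac A2\leq\E[X_t^2]-km\leq\E\bigl[X_t^2\mathbf 1_{\{X_t\geq k\}}\bigr]
 \leq q_k(t)^{1/3}(3B)^{2/3}.
\]
Hence
\[
 q_k(t_c)\geq q_k(t)\geq\frac{A^3}{72B^2}=\frac m{144R^2k}\geq ck^{-1/3}.
\]
The second claim is Proposition~\ref{prop:post} with \(\alpha=1/3\).
\end{proof}

\end{document}
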